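\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{Embedding of right-angled Coxeter groups into products of binary
trees by random convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dranishnikov and Schroeder that a
hyperbolic right-angled Coxeter group of chromatic number $n$ embeds
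quasiisometrically into a product of $n$ binary trees. One formula and a
union bound replace Alice's diary and the Morse-Thue sequence. The proof
does not use hyperbolicity, and for trees of large finite valence it gives
bilipschitz constants arbitrarily close to $1$.
\end{abstract}

\section{Introduction}

A finite simple graph with vertex set $S$ defines a right-angled Coxeter
group $\Ga$. Its generators are the elements of $S$, and its relations are
$s^2=1$ for all $s\in S$ and $st=ts$ for adjacent $s,t$. The
{\it chromatic number} of $\Ga$ is that of the graph.

We write $C(\Ga,S)$ for the Cayley graph, $T_N$ for the rooted tree in
which each vertex has $N$ children, and $T=T_2$ for the binary tree. Edges
have unit length, and distances in a product are added over the factors.

\begin{Thm} \label{thm:main}
If $\Ga$ is a finitely generated right-angled Coxeter group of chromatic
number $n$, then $C(\Ga,S)$ embeds quasiisometrically into the $n$-fold
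product $T\times\cdots\times T$.
\end{Thm}

For hyperbolic $\Ga$ this is the main theorem of Dranishnikov and Schroeder
\cite{DS2}. The general case is due to Rull \cite{R}. Our purpose is to
give a simpler proof. It yields the following sharper statement, for which
we know of no earlier reference.

\begin{Thm} \label{thm:sharp}
Let $\Ga$ be as in Theorem \ref{thm:main} and let $\ep>0$. There are an
integer $N$ and a map $\psi:\Ga\to (T_N)^n$ such that for all
$\ga,\ga'\in\Ga$
$$(1-\ep)\,d(\ga,\ga')\le d(\psi(\ga),\psi(\ga'))\le d(\ga,\ga').$$
\end{Thm}

In particular we get a short route to the first application in \cite{DS2}:

\begin{Cor} \label{cor:plane}
The hyperbolic plane $\Hyp^2$ embeds quasiisometrically into $T\times T$.
\end{Cor}

The difficulty in Theorem \ref{thm:main} is to bound the valence.
Isometric embeddings of Coxeter groups into products of locally infinite
trees go back to Dranishnikov and Januszkiewicz \cite{DJ}. In the
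right-angled case, bilipschitz embeddings into products of $n$ locally
finite, exponentially branching trees were obtained in \cite{DS1}. To reach
bounded valence, \cite{DS2} introduces an encoding called Alice's diary.
Its analysis uses normal forms adapted to each color, a procedure for
reconstructing words from their diaries, the cube-freeness of the
Morse-Thue sequence, and a case distinction based on the no-square
condition. Buyalo, Dranishnikov and Schroeder \cite{BDS} used the diary and
the Morse-Thue sequence to embed every hyperbolic group $G$ into a product
of $\dim\partial_\infty G+1$ binary trees. Rull's proof uses both tools as
well, see the accounts in \cite{BBP} and \cite{N}. Nairne \cite{N}
developed a general theory of diaries, in which the Morse-Thue sequence is
replaced by the last digits of word lengths.

Our embedding is the following. Let $x_1,\ldots,x_m$ be the reflections in
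the walls of a given color which are crossed by a geodesic from $1$ to
$\ga$. They are integer matrices. The corresponding coordinate of
$\psi(\ga)$ is the sequence $(z_1,\ldots,z_m)$ with
$$z_j=f_j(x_1)+f_{j-1}(x_2)+\cdots+f_1(x_j)\in\Z/N,$$
where $f_j$ is a random function of a matrix modulo $M^j$, and $M$ is a
constant. We never reconstruct a word from its image, and the argument is
the same for every $n$. The only external result used for the two theorems
is the faithfulness of the standard linear representation of $\Ga$. The
price is that the $f_j$, unlike the diary, are not given explicitly.

Several ingredients are borrowed. Lemma \ref{lem:branches} is the embedding
of \cite{DJ}, \cite{DS1}, written in terms of the classical sequence of
reflections of a word. The plan of giving the walls of each color finitely
many labels is that of \cite{DS2}. Section 6 of that paper also uses a
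finite quotient of $\Ga$, at one fixed scale, to tell nearby walls apart.
Our residues play a role similar to the digits in \cite{N}. Random
convolution followed by a union bound is a known way to construct the tree
codes of Schulman \cite{S}, see also \cite{P}, \cite{SH}. Those codes have
a finite input alphabet, whereas the set of reflections is in general
infinite. The new step is to let the $j$-th function read its input modulo
$M^j$, which makes the union bound work on $\Ga$.

Section 2 fixes notation and records two elementary facts. Both theorems
are proved in section 3, and the corollary in section 4.

\section{Preliminaries}

\subsection{Right-angled Coxeter Groups}

Let $q=|S|$. We fix a coloring of $S$ by the colors $1,\ldots,n$ in which
adjacent generators have different colors. A word in $S$ is {\it reduced}
if no shorter word represents the same element $\ga$. Its length is then
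denoted by $\ell(\ga)$, so that $d(\ga,\ga\de)=\ell(\de)$.

The standard representation of $\Ga$ on the lattice with basis
$(e_t)_{t\in S}$ is given by
$$s\,e_t=\begin{cases}
-e_t & \text{if } t=s,\\
e_t & \text{if $t$ is adjacent to $s$},\\
e_t+2e_s & \text{otherwise}.
\end{cases}$$
By a classical theorem of Tits it is faithful
\cite[sections 5.3 and 5.4]{H}. We therefore regard $\Ga$ as a subgroup of
$\GL_q(\Z)$. Congruences between matrices are understood entrywise.

\begin{Lem} \label{lem:separate}
Let $\al\ne\beta$ be elements of $\Ga$ of length at most $2k-1$, and let
$K\ge 9^k$ be an integer. Then
$\ga\al\ga^{-1}\not\equiv\ga\beta\ga^{-1}\pmod K$ for every $\ga\in\Ga$.
\end{Lem}

\begin{proof}
Each generator has $l_1$-operator norm at most $3$. Hence the entries of
the nonzero matrix $\al-\beta$ have absolute value at most
$2\cdot3^{2k-1}<K$, and $\al\not\equiv\beta\pmod K$. Conjugation by an
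element of $\GL_q(\Z)$ preserves this.
\end{proof}

\subsection{Rooted Trees}

The finite sequences in a set $\Omega$ are the vertices of a rooted tree,
in which the children of a sequence arise by appending one term. For
$|\Omega|=N$ this is $T_N$. We write $|x|$ for the length of a sequence,
$xy$ for the concatenation of two sequences, and $(x|y)$ for the length of
their longest common initial segment. The distance in the tree is
\begin{equation} \label{eq:tree}
d(x,y)=|x|+|y|-2(x|y).
\end{equation}

\begin{Lem} \label{lem:binary}
The vertex set of $T_N$ embeds quasiisometrically into $T$.
\end{Lem}

\begin{proof}
Replace the $N$ labels by distinct binary blocks of a common length
$b\ge1$. By (\ref{eq:tree}), two vertices at distance $D$ are sent to
vertices at distance between $bD-2b$ and $bD$.
\end{proof}

\section{The Embedding}

\subsection{Reflections of color $a$}

Let $R\subset\Ga$ be the set of {\it reflections}, i.e.\ of conjugates of
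generators. For a sequence $x$ in $R$, let $\ga\cdot x$ be the sequence
obtained by replacing each term $r$ with $\ga r\ga^{-1}$. A word
$s_1\ldots s_k$ in $S$ determines the reflections
$$r_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1,\qquad 1\le i\le k,$$
each of length at most $2k-1$. For a color $a$, the {\it $a$-sequence} of
the word is the subsequence of $(r_1,\ldots,r_k)$ formed by those $r_i$ for
which $s_i$ has color $a$.

\begin{Lem} \label{lem:branches}
\begin{enumerate}
\item[(1)] All reduced words representing $\ga\in\Ga$ have the same
$a$-sequence, which we denote by $w_a(\ga)$.
\item[(2)] For $\ga,\de\in\Ga$ write $w_a(\ga)=ux$ and $w_a(\ga\de)=uy$
with $u$ as long as possible. If $x=(x_1,\ldots,x_m)$ and
$y=(y_1,\ldots,y_{m'})$, then
\begin{equation} \label{eq:branches}
(x_m,\ldots,x_1,y_1,\ldots,y_{m'})=\ga\cdot w_a(\de).
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
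Let $F$ be the free product of groups of order two indexed by $R$. A
sequence in $R$ represents an element of $F$, and every element of $F$ has
exactly one representative without two equal consecutive terms, its normal
form.

Inserting $ss$ into a word either leaves its $a$-sequence unchanged or
inserts two equal consecutive terms. Replacing $st$ by $ts$, for $s$
adjacent to $t$, only interchanges the two corresponding reflections. This
leaves the $a$-sequence unchanged, because $s$ and $t$ have different
colors. So the element of $F$ represented by the $a$-sequence depends only
on the element $\ga\in\Ga$ represented by the word. For a reduced word the
$r_i$ are distinct, since $r_i=r_j$ with $i<j$ gives
$s_i\cdots s_j=s_{i+1}\cdots s_{j-1}$. Its $a$-sequence is therefore the
normal form, which proves (1).

Concatenating words for $\ga$ and $\de$ shows that
$w_a(\ga\de)=w_a(\ga)\,(\ga\cdot w_a(\de))$ in $F$. Thus both sides of
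(\ref{eq:branches}) are the normal form of $w_a(\ga)^{-1}w_a(\ga\de)$.
\end{proof}

We call $x$ and $y$ the {\it branches} of the triple $(a,\ga,\de)$. Either
may be empty. Note that
\begin{equation} \label{eq:length}
|x|+|y|=|w_a(\de)|\qquad\text{and}\qquad\sum_{a=1}^n|w_a(\de)|=\ell(\de).
\end{equation}

\subsection{The convolution map}

Fix a positive integer $L$ and put
$$M=81^L,\qquad C=(2q+2)^LM^{q^2},\qquad N=9C^2.$$
Suppose that for each $j\ge1$ we are given a function
$$f_j:\Mat_q(\Z/M^j)\to\Z/N.$$
For $r\in R$ we write $f_j(r)$ for its value on the residue of $r$. We
define a map $\phi$ from sequences in $R$ to sequences in $\Z/N$ by
$$\phi(x_1,\ldots,x_m)=(z_1,\ldots,z_m),\qquad
z_j=f_j(x_1)+f_{j-1}(x_2)+\cdots+f_1(x_j).$$
It preserves lengths and takes initial segments to initial segments.

\begin{Lem} \label{lem:cancel}
For all sequences $u,x,y$ in $R$ we have
$$d(\phi(ux),\phi(uy))=d(\phi(x),\phi(y)).$$
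\end{Lem}

\begin{proof}
The sequence $\phi(ux)$ begins with $\phi(u)$. Its term in position $|u|+j$
is the $j$-th term of $\phi(x)$ plus a quantity which depends only on $u$
and $j$. The same holds for $y$. Hence
$(\phi(ux)|\phi(uy))=|u|+(\phi(x)|\phi(y))$, and we apply (\ref{eq:tree}).
\end{proof}

\subsection{The random choice}

\begin{Pro} \label{pro:choice}
The functions $f_j$ can be chosen so that the branches $x,y$ of every
triple $(a,\ga,\de)$ satisfy
$$(\phi(x)|\phi(y))\le\ell(\de)/L.$$
\end{Pro}

\begin{proof}
For $h\ge1$, an {\it $h$-fork} is a pair of sequences $(x_1,\ldots,x_h)$,
$(y_1,\ldots,y_h)$ which are initial segments of the branches $x,y$ of some
triple $(a,\ga,\de)$ with $\ell(\de)\le Lh$. The fork {\it collapses} if
its two sequences have the same image under $\phi$. A triple violating the
asserted inequality gives a collapsing $h$-fork with
$h=(\phi(x)|\phi(y))$. So it suffices to find $f_j$ for which no fork
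collapses.

Choose all values of all $f_j$ independently and uniformly in $\Z/N$.

\smallskip

\noindent Claim 1: {\it A given $h$-fork collapses with probability at most
$N^{-h/2}$.}

By (\ref{eq:branches}), the distinct reflections $x_1,y_1$ are conjugates
by $\ga$ of elements of length at most $2Lh-1$. Let $h/2\le j\le h$. Then
$M^j\ge9^{Lh}$, so $x_1\not\equiv y_1\pmod{M^j}$ by Lemma
\ref{lem:separate}. Hence $f_j(x_1)-f_j(y_1)$ is uniformly distributed and
independent of $f_1,\ldots,f_{j-1}$. The $j$-th terms of the two images
differ by
$$f_j(x_1)-f_j(y_1)+\sum_{i=2}^{j}
\bigl(f_{j+1-i}(x_i)-f_{j+1-i}(y_i)\bigr).$$
The sum over $i$ is determined by $f_1,\ldots,f_{j-1}$, and so are all
earlier terms of the two images. Thus, conditionally on all earlier terms,
the $j$-th terms agree with probability $1/N$. There are at least $h/2$
such indices $j$, and the claim follows.

\smallskip

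\noindent Claim 2: {\it The $h$-forks fall into at most $C^h$ classes under
termwise congruence modulo $M^h$.}

By (\ref{eq:branches}), an $h$-fork is a block of $2h$ consecutive terms in
one of the sequences $\ga\cdot w_1(\de),\ldots,\ga\cdot w_n(\de)$, read
outwards from its middle. Its class is therefore determined by $\de$, by
the place of $x_1$ among the $\ell(\de)$ terms of these sequences, and by
the residue of $\ga$ modulo $M^h$, which also determines that of
$\ga^{-1}$. There are at most $(q+1)^{Lh}$ choices for $\de$, at most
$Lh\le2^{Lh}$ for the place, and at most $M^{q^2h}$ for the residue. The
product is at most $C^h$, as claimed.

\smallskip

The images of an $h$-fork involve only $f_1,\ldots,f_h$, so congruent
$h$-forks collapse simultaneously. By the two claims, the probability that
some fork collapses is at most
$$\sum_{h\ge1}C^hN^{-h/2}=\sum_{h\ge1}3^{-h}=\frac12.$$
Hence there is a choice for which none does.
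\end{proof}

\begin{Rem}
The moduli $M^j$ grow fast enough for Claim 1 and slowly enough for
Claim 2. Since neither $M$ nor $C$ depends on $N$, the number of labels can
be chosen last.
\end{Rem}

\subsection{The quasiisometry}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $L\ge2n/\ep$ and choose the $f_j$ by Proposition \ref{pro:choice}.
Define
$$\psi=(\psi_1,\ldots,\psi_n):\Ga\to(T_N)^n,\qquad
\psi_a(\ga)=\phi(w_a(\ga)).$$
Let $\ga'=\ga\de$ and let $x,y$ be the branches of $(a,\ga,\de)$. By Lemma
\ref{lem:cancel}, (\ref{eq:tree}) and (\ref{eq:length}),
$$d(\psi_a(\ga),\psi_a(\ga'))=d(\phi(x),\phi(y))
=|w_a(\de)|-2(\phi(x)|\phi(y)),$$
where $0\le(\phi(x)|\phi(y))\le\ell(\de)/L$. Summing over the $n$ colors
gives
$$(1-2n/L)\,\ell(\de)\le d(\psi(\ga),\psi(\ga'))\le\ell(\de).$$
Since $\ell(\de)=d(\ga,\ga')$ and $2n/L\le\ep$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
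Send each point of $C(\Ga,S)$ to a nearest vertex, apply Theorem
\ref{thm:sharp} with $\ep=1/2$, and then apply Lemma \ref{lem:binary} in
each factor. All three maps are quasiisometric embeddings.
\end{proof}

\section{Proof of the Corollary}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
We argue as in \cite{DS2}. The reflections in the sides of a regular
right-angled hexagon in $\Hyp^2$ generate the right-angled Coxeter group of
a $6$-cycle. This group acts properly and cocompactly on $\Hyp^2$, so its
Cayley graph is quasiisometric to $\Hyp^2$. A $6$-cycle has chromatic
number $2$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
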